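\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,times}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\R{{\mathbb R}}
\newcommand\cO{{\mathcal O}}
\newcommand\sC{{\mathscr C}}
\newcommand\re{{\mathrm e}}

\begin{document}

\title[End-point non-regularity from one Fourier coefficient]{End-point non-regularity of the Dirichlet problem -- A proof from one Fourier coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet problem, Lipschitz domain, endpoint regularity, conformal mapping, lacunary series}
\subjclass{35B65, 35J25, 46E35}

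\begin{abstract}
We give a short proof of a theorem of Jerison and Kenig: on a bounded plane domain that is Lipschitz, or even $\sC^1$, the Laplacian from $H^{3/2}\cap H^1_0$ to $H^{-1/2}$ may fail to have closed range. The domain is the image of the unit disk under a conformal map given by a lacunary series. The a-priori estimate fails along an explicit sequence of smooth, compactly supported functions that are radial in the disk. Their norms are estimated with the inequalities of Cauchy--Schwarz and Bessel.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Motivation and main results}

On a bounded domain $\cO\subset\R^2$, the equation $\Delta u=f$ has exactly one solution $u\in H^1_0(\cO)$ for each $f\in H^{-1}(\cO)$. Whether $f\in H^{s-1}(\cO)$ forces $u\in H^{s+1}(\cO)$ depends on the boundary.
\smallskip

{\em (a) Smooth domains.} The implication holds for all $s\ge0$, see \cite{LM}.
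\smallskip

{\em (b) Polygons.} If the largest angle is $\omega<2\pi$, it holds for $0\le s<\frac\pi\omega$, and thus for $s=\frac12$, see \cite{Dauge}.
\smallskip

{\em (c) Lipschitz domains.} It holds for $0\le s<\frac12$, see \cite{JK95}.
\smallskip

This note concerns the failure of (c) at the end-point $s=\frac12$.

\begin{theorem}\label{T:main}
There is a bounded domain $\cO\subset\R^2$ of class $\sC^1$, hence Lipschitz, for which the range of
\begin{equation}\label{E:op}
 \Delta:\quad H^{\frac32}(\cO)\cap H^1_0(\cO)\to H^{-\frac12}(\cO)
\end{equation}
is not closed. In particular, this operator is not onto.
\end{theorem}

Here $H^{-\frac12}(\cO)$ is the dual of $\tilde H^{\frac12}(\cO)=H^{\frac12}_{00}(\cO)$, the space of functions in $H^{\frac12}(\R^2)$ that vanish outside $\cO$.
\smallskip

The result goes back to Jerison and Kenig \cite[Theorem 0.4]{JK95}, who combine an example of G.~David with Dahlberg's area integral estimate \cite{Dahlberg}. After it was contested by Amrouche and Moussaoui (see \cite{AM} and the account in \cite{JK26}), two further treatments appeared. Jerison and Kenig \cite{JK26} reprove the case of Dahlberg's estimate that is needed, using conformal mapping, maximal functions and Carleson measures. Costabel and Dauge \cite{CD}, whose work is the closest to ours, dispense with harmonic analysis. They solve a cell problem for a saw-shaped boundary, take the $H^{\frac32}$ regularity of its solution from the theory of corner singularities, and follow its norms under periodic rescaling. They then truncate the solutions and glue infinitely many saws together. A modified gluing gives a $\sC^1$ domain.

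The proof below needs none of these steps. We work on a single domain, $\sC^1$ from the outset, and we neither solve a boundary value problem nor invoke a regularity theorem.
\smallskip

As in \cite{CD}, the goal is to contradict an a-priori estimate. On a bounded Lipschitz domain the operator \eqref{E:op} is bounded, because functions in $H^{\frac32}(\cO)$ extend to $H^{\frac32}(\R^2)$, see \cite[Chapter 3]{McLean}. It is injective, because $0$ is the only harmonic function in $H^1_0(\cO)$. If its range is closed, the open mapping theorem therefore provides a constant $K$ such that
\begin{equation}\label{E:apriori}
 \|u\|_{H^{\frac32}(\cO)}\le K\,\|\Delta u\|_{H^{-\frac12}(\cO)}
 \qquad\mbox{for all } u\in C_0^\infty(\cO).
\end{equation}

\subsection{An explicit family of $\sC^1$ domains}

We identify $\R^2$ with $\C$ and write $\D$ for the unit disk. Given a power series
\begin{equation}\label{E:g}
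 g(z)=\sum_{n\ge0}b_nz^n\qquad\mbox{with}\qquad\sum_{n\ge0}|b_n|\le\tfrac13,
\end{equation}
we define a holomorphic function $\Phi$ on $\D$ and a set $\cO$ by
\begin{equation}\label{E:Phi}
 \Phi(0)=0,\qquad \Phi'(z)=\frac1{1+zg(z)},\qquad \cO=\Phi(\D).
\end{equation}
Throughout, $c$ and $C$ denote positive absolute constants.

\begin{proposition}\label{P:coef}
The set $\cO$ is a bounded $\sC^1$ domain. For each $n\ge4$ there is $u_n\in C_0^\infty(\cO)$ with
\[
 \|u_n\|_{H^{\frac32}(\cO)}\ge c\,|b_n|
 \qquad\mbox{and}\qquad
 \|\Delta u_n\|_{H^{-\frac12}(\cO)}\le \frac{C}{\sqrt{\log n}}\,.
\]
\end{proposition}

Thus \eqref{E:apriori} forces $b_n=O((\log n)^{-\frac12})$. A summable sequence need not decay at this rate, and Theorem \ref{T:main} follows.

\subsection{Sketch of the proof and plan of the paper}

We carry a radial function from $\D$ to $\cO$ by means of $\Phi$ (Section \ref{S:disk}). The measure $\Delta u\,dx\,dy$ is conformally invariant, so the size of $\Delta u$ is essentially the same as on the disk, where a logarithmic cut-off makes it small. The gradient, however, is multiplied by $1/\Phi'$. It acquires an oscillation of frequency $n$ and amplitude $|b_n|$ in a boundary layer of width $\frac1n$, and this contributes $|b_n|$ to its $H^{\frac12}$ seminorm. These two estimates are proved in Section \ref{S:est}. Section \ref{S:proof} concludes the proof and adds two complements.

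Several ingredients are borrowed. Playing a logarithmic profile against a rapidly oscillating boundary is the idea of David's example \cite[p.~176]{JK95}. From \cite{CD} we take the direct estimate of the $H^{\frac32}$ norm in a boundary layer, and the control of the $H^{-\frac12}$ norm by a weighted $L^2$ norm. Lacunary boundaries were used by Filonov \cite{Filonov} and Costabel \cite{Costabel} to rule out regularity above $H^{\frac32}$, and \cite{Costabel} also bounds a Slobodetsky integral from below one frequency at a time. Conformal maps defined through lacunary series are classical \cite[Chapter VII]{GM}, as is the logarithmic cut-off. The link between elliptic regularity and multiplier properties of the boundary charts is developed in \cite[Chapter 14]{MS}. The contribution of this note is to test \eqref{E:apriori} on transplanted radial functions, which reduces the theorem to a single Taylor coefficient.

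\section{Conformal images of the unit disk}\label{S:disk}

For an open set $E\subset\C$ we use the Slobodetsky seminorm
\[
 [f]_E^2=\int_E\int_E\frac{|f(z)-f(z')|^2}{|z-z'|^3}\,dz\,dz',
\]
where $dz$ is area measure. The norms are
\[
 \|u\|_{H^{\frac32}(\cO)}^2=\|u\|_{H^1(\cO)}^2+[\partial_xu]_\cO^2+[\partial_yu]_\cO^2,
 \qquad
 \|\varphi\|_{\tilde H^{\frac12}(\cO)}^2=\|\varphi\|_{L^2(\cO)}^2+[\varphi]_\C^2 .
\]
With $\partial=\frac12(\partial_x-i\partial_y)$ we have $[\partial u]_\cO\le\|u\|_{H^{\frac32}(\cO)}$.

\subsection{The domain}

\begin{lemma}\label{L:dom}
The map $\Phi$ extends to a bi-Lipschitz map of $\C$ onto itself, and $\cO$ is a bounded $\sC^1$ domain. For every measurable function $f$ and open set $E$,
\begin{equation}\label{E:equiv}
 c\,[f]_{\Phi(E)}\le[f\circ\Phi]_E\le C\,[f]_{\Phi(E)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:g}, $g$ is continuous on $\overline\D$ and $|g|\le\frac13$. So $\Phi'$ is continuous on $\overline\D$ and $|\Phi'-1|\le\frac12$. Hence $h(z)=\Phi(z)-z$ has Lipschitz constant at most $\frac12$ on $\overline\D$. This remains true on $\C$ if we put $h(z)=h(z/|z|)$ for $|z|>1$. The extended map $\Phi(z)=z+h(z)$ is onto by the contraction principle, and
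\[
 \tfrac12|z-z'|\le|\Phi(z)-\Phi(z')|\le\tfrac32|z-z'|\qquad(z,z'\in\C).
\]
A change of variables gives \eqref{E:equiv}. Finally, $\cO$ is the interior of the Jordan curve $\theta\mapsto\Phi(\re^{i\theta})$, whose derivative is continuous and never zero.
\end{proof}

\subsection{The functions}

By a {\em profile} we mean a real function $a\in C^\infty([0,1))\cap L^2(0,1)$ that vanishes on $[0,\frac12]$. Writing $r=|z|$, we associate with it the smooth functions
\begin{equation}\label{E:u}
 U(z)=-2\int_r^1a(s)\,\frac{ds}s\quad\mbox{on }\D,
 \qquad\quad u=U\circ\Phi^{-1}\quad\mbox{on }\cO.
\end{equation}
If $a$ vanishes near $1$, then $u\in C_0^\infty(\cO)$. Since $U$ is radial and $r\,\partial_rU=2a$, we have $\Delta U=2a'(r)/r$ and $\partial U=a(r)/z$. Since $\Phi$ is holomorphic in $\D$, the chain rule gives
\begin{align}
 |\Phi'|^2\,(\Delta u)\circ\Phi&=\Delta U=\frac{2a'(r)}r\,,\label{E:lap}\\
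 (\partial u)\circ\Phi&=\frac{\partial U}{\Phi'}=a(r)\Big(\frac1z+g(z)\Big).\label{E:grad}
\end{align}

\section{Norm estimates}\label{S:est}

\subsection{Upper bound for the Laplacian}

\begin{lemma}\label{L:upper}
For every profile $a$,
\[
 \|\Delta u\|_{H^{-\frac12}(\cO)}^2\le C\int_0^1(1-r)\,a'(r)^2\,dr .
\]
\end{lemma}

\begin{proof}
Let $z\in\D$ and $d=1-|z|$. The complement of $\D$ contains a disk of radius $d$ lying within distance $3d$ of $z$, so that $\int_{\C\setminus\D}|z-z'|^{-3}dz'\ge\frac\pi{27d}$. For $\psi$ vanishing outside $\D$, the pairs $(z,z')\in\D\times(\C\setminus\D)$ in $[\psi]^2_\C$ therefore yield Hardy's inequality
\begin{equation}\label{E:hardy}
 \int_\D\frac{|\psi|^2}{1-r}\,dz\le C\,[\psi]_\C^2 .
\end{equation}
Now let $\varphi\in\tilde H^{\frac12}(\cO)$ and $\psi=\varphi\circ\Phi$. By \eqref{E:lap}, Cauchy--Schwarz, \eqref{E:hardy} and \eqref{E:equiv},
\[
 \Big(\int_\cO|\varphi\,\Delta u|\Big)^2=\Big(\int_\D|\psi\,\Delta U|\Big)^2
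 \le C\,[\varphi]_\C^2\int_\D(1-r)\,|\Delta U|^2\,dz .
\]
The last integral equals $8\pi\int_{1/2}^1(1-r)\,a'(r)^2\,r^{-1}dr$, and $r^{-1}\le2$ there.
\end{proof}

\subsection{Lower bound for the gradient}

The boundary layer consists of the points with $r$ in the interval $I_n=[1-\frac1n,\,1-\frac1{2n}]$.

\begin{lemma}\label{L:lower}
For every profile $a$ and every $n\ge4$,
\[
 [\partial u]_\cO\ge c\,|b_n|\,\min_{I_n}|a| .
\]
\end{lemma}

\begin{proof}
By \eqref{E:equiv} it suffices to bound $[V]_\D$ from below, where $V=(\partial u)\circ\Phi$. Putting $z=r\re^{i\theta}$ and $z'=s\re^{i(\theta+\tau)}$, we get
\begin{equation}\label{E:polar}
 [V]_\D^2=\int_0^1\!\!\int_0^1\!\!\int_0^{2\pi}\frac{J(r,s,\tau)}{|r-s\re^{i\tau}|^3}\;rs\,d\tau\,dr\,ds,
\end{equation}
where $J(r,s,\tau)$ is the squared $L^2(0,2\pi)$ norm of $\theta\mapsto V(r\re^{i\theta})-V(s\re^{i(\theta+\tau)})$. According to \eqref{E:grad}, the $n$-th Fourier coefficient of this function is
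\[
 b_n\big(a(r)\,r^n-a(s)\,s^n\re^{in\tau}\big).
\]
Keeping only the imaginary part of the bracket, we obtain from Bessel's inequality
\[
 J(r,s,\tau)\ge2\pi\,|b_n|^2\,a(s)^2\,s^{2n}\sin^2(n\tau).
\]
Restrict \eqref{E:polar} to the box $r,s\in I_n$, $\tau\in[\frac1n,\frac2n]$. On this box,
\[
 s^n\ge\tfrac14,\qquad \sin(n\tau)\ge\tfrac12,\qquad rs\ge\tfrac14,\qquad
 |r-s\re^{i\tau}|\le|r-s|+\tau\le\tfrac3n ,
\]
so the integrand is at least $c\,n^3|b_n|^2\min_{I_n}a^2$. The box has volume $\frac14n^{-3}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{P:coef}]
The first assertion is in Lemma \ref{L:dom}. Fix a real $\chi\in C_0^\infty((\frac12,3))$ equal to $1$ on $[1,2]$. For $n\ge4$ let
\begin{equation}\label{E:an}
 a_n(r)=\chi(t),\qquad t=\frac{|\log(1-r)|}{\log n}\,.
\end{equation}
This function is supported where $n^{-3}<1-r<n^{-\frac12}\le\frac12$. It is thus a profile, and \eqref{E:u} defines $u_n\in C_0^\infty(\cO)$. We have $a_n=1$ on $I_n$, and the substitution $r\mapsto t$ gives
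\[
 \int_0^1(1-r)\,a_n'(r)^2\,dr=\frac1{\log n}\int_0^\infty\chi'(t)^2\,dt .
\]
Lemmas \ref{L:lower} and \ref{L:upper} now give the two inequalities.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{A lacunary domain}

Let $\cO$ be the $\sC^1$ domain \eqref{E:Phi} associated with
\[
 g(z)=\sum_{k\ge1}4^{-k}z^{n_k},\qquad n_k=2^{k!}.
\]
Condition \eqref{E:g} holds, since $\sum_{k\ge1}4^{-k}=\frac13$. If the range of \eqref{E:op} were closed, then \eqref{E:apriori} and Proposition \ref{P:coef} with $n=n_k$ would give
\[
 c\,4^{-k}\le\frac{KC}{\sqrt{k!\,\log2}}\qquad\mbox{for all }k\ge2 .
\]
This is false for large $k$, and the theorem is proved. \qed

\begin{remark}
The same two lemmas exhibit a right hand side outside the range. Take a profile equal to $|\log(1-r)|^{\frac13}$ for $r\ge\frac34$. Since $a\in L^2$, we have $U\in H^1_0(\D)$ and so $u\in H^1_0(\cO)$. The integral in Lemma \ref{L:upper} converges, so $\Delta u\in H^{-\frac12}(\cO)$. But Lemma \ref{L:lower} gives $[\partial u]_\cO\ge c\,4^{-k}(k!)^{\frac13}$ for all $k\ge2$, so $u\notin H^{\frac32}(\cO)$.
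\end{remark}

\subsection{A sequence of smooth domains}

The intermediate result \cite[Theorem 1.2]{CD}, on blow-up along a sequence of domains, was not needed above. It can be recovered by taking a monomial for $g$, with the rate $\sqrt{\log N}$ in place of $\log\log N$.

\begin{proposition}
There are smooth, uniformly Lipschitz domains $\cO_N\subset\D$, $N\ge4$, whose boundaries tend to $\partial\D$ in Hausdorff distance, and functions $w_N\in C^\infty(\overline\cO_N)\cap H^1_0(\cO_N)$ with the following properties: $f_N=\Delta w_N$, extended by zero, is bounded in $H^{-\frac12}(\D)$, and $\|w_N\|_{H^{\frac32}(\cO_N)}\ge c\sqrt{\log N}$.
\end{proposition}

\begin{proof}
For $g=\frac13z^N$, the map $\Phi$ is holomorphic near $\overline\D$. On $\overline\D$ it satisfies $|\Phi'-1|\le\frac12r^{N+1}$, hence $|\Phi(z)-z|\le\frac r{2N}$. Put $\Psi=\frac N{N+1}\Phi$ and $\cO_N=\Psi(\D)$. Then $\cO_N\subset\D$ and $|\Psi(z)-z|\le\frac2N$, which gives the Hausdorff convergence. Both $\Phi'$ and $\Phi/z$ lie within $\frac12$ of $1$, so $|\arg(z\Psi'/\Psi)|\le\frac\pi3$. Hence $\partial\cO_N$ is a polar graph $r=\rho_N(\theta)$ with $|(\log\rho_N)'|\le\sqrt3$, and the domains are uniformly Lipschitz.

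Take $a=\sqrt{\log N}\,\chi_1(t)$, with $t$ as in \eqref{E:an} for $n=N$. Here $\chi_1$ is a fixed smooth real function, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Then $w_N=U\circ\Psi^{-1}$ is smooth up to the boundary and vanishes there. Lemma \ref{L:lower} gives the lower bound, since the dilation by $\frac N{N+1}$ changes the seminorm by a bounded factor. On the support of $\Delta U$ we have $1-r\ge\frac1N$, hence $1-|\Psi(z)|\le3(1-r)$. Therefore
\[
 \int_\D(1-r)\,|f_N|^2\,dz\le C\int_0^1(1-r)\,a'(r)^2\,dr=C\int_0^\infty\chi_1'(t)^2\,dt,
\]
and \eqref{E:hardy} bounds $f_N$ in $H^{-\frac12}(\D)$.
\end{proof}

This is condition (ii) of \cite[Theorem 1.2]{CD}. For condition (i) there, solve $\Delta v_N=-f_N$ on the smooth domain $\D$ with $v_N$ bounded in $H^{\frac32}(\D)$. Then $v_N+w_N$ is harmonic in $\cO_N$, has the same trace as $v_N$, and its $H^{\frac32}(\cO_N)$ norm is finite and tends to infinity.

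\end{document}
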